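\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\cO}{\mathcal O}
\newcommand{\W}{\mathcal W}\newcommand{\TT}{\mathbf T}\newcommand{\n}{\mathfrak n}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Res}{\operatorname*{Res}}\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}\newcommand{\LL}{\mathscr L}\newcommand{\bs}{\backslash}
\newcommand{\sB}{\mathscr B}\newcommand{\sU}{\mathscr U}\newcommand{\sd}{\eta^{\mathrm{sd}}}

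\title{An integral period relation for the real quadratic base change of $\GL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a self-dual cohomological cuspidal representation of $\GL_3(\A_\Q)$, and $\Pi$ its base change to a real quadratic field $E$. Ricoul conjectured a $p$-integral relation between a middle-degree period of $\Pi$ and the two periods of $\pi$, and proved one divisibility. We prove the opposite divisibility up to one explicit factor, the normalized critical value $L(1,\Ad f\otimes\chi_E)$ of the modular form $f$ underlying $\pi$. When this value is a $p$-adic unit we obtain an exact period relation, which is the conjectured one under Ricoul's freeness assumption. We also remove the uncomputed local constant and the class number hypothesis from the first divisibility. The proof intersects the Jacquet--Ye cycle with the Flicker--Rallis cycle.
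\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integral relations between the periods of an automorphic representation and those of its base change are usually proved as two divisibilities. One comes from the integrality of a modular cycle. The other comes from a non-vanishing theorem modulo $p$. For $\GL_2$, Tilouine and Urban \cite{TU} obtained the first from Hida's linear form \cite{Hi99} and the second from the theorems of Cornut--Vatsal and Chida--Hsieh. For $\GL_3$ over a real quadratic field, Ricoul \cite{Ri1} proved the first and left the second open, as no suitable non-vanishing theorem is known. In this paper we use a second cycle in place of such a theorem.

\subsection{The conjectural period relation}
Let $E$ be a real quadratic field, with discriminant $D$, character $\chi_E$ and Galois involution $\sigma$. Let $\pi$ be a self-dual cuspidal representation of $\GL_3(\A_\Q)$, cohomological of weight $\mu=(m,m,0)$, whose conductor $N$ is divisible only by primes split in $E$. Its base change $\Pi$ is cuspidal, of level $\n=N\cO_E$. Let $\cO$ be the ring of integers of a large $p$-adic field, with maximal ideal $\wp$.

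Comparing Whittaker and Betti integral structures gives periods $\Om_2(\pi)$ and $\Om_3(\pi)$. It also gives periods $\Om_5(\Pi,\e,\pm)$, attached in \cite{Ri1} to the eigenspaces of the involution $\e(g)={}^t\sigma(g)^{-1}$ in degree $5$. Let $H^3$ and $M$ be the cuspidal cohomology of $\GL_3/\Q$ in degree $3$ and of $\GL_3/E$ in degree $5$, localized at $\pi$ and $\Pi$. Let $\eta_\pi$ be the congruence number of $\pi$ in its Hecke algebra $\TT_\Q$, and $\eta_\pi(H^3)$ its congruence number on $H^3$. Let $\eta^{\mathrm{bc}}$ be the $+$-part of the congruence number of $\Pi$ on the base change part of $M^*=\mathrm{Hom}(M,\cO)$. Put
\[
\nu_\pi=\eta_\pi/\eta^{\mathrm{bc}},\qquad \nu_\pi^{\mathrm{coh}}=\eta_\pi(H^3)/\eta^{\mathrm{bc}}.
\]
These agree under the assumption $(H=\TT_\Q)$ of \cite{Ri1}, which says that $H^3$ is free over $\TT_\Q$.

\begin{conj}[{\cite[\S1.1]{Ri1}}]
If $p\nmid 6NDh_E(\n)$, where $h_E(\n)$ is the ray class number, then
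$\Om_5(\Pi,\e,-)\sim\nu_\pi\,\Om_2(\pi)\,\Om_3(\pi)$.
\end{conj}

Ricoul shows that the right side divides the left side \cite[Theorem 4.6]{Ri1}. He assumes $(H=\TT_\Q)$, that $\mu$ is $p$-small, that the Galois representation $\rho_\Pi$ is residually absolutely irreducible, and that $p$ avoids a finite set $S_u$. This set comes from local periods at the primes dividing $2D$ and is not determined there.

Two conventions should be fixed. First, $M$ and $M^*$ are not distinguished in the notation for $\nu_\pi$ in \cite{Ri1}, although Poincar\'e duality exchanges the signs of $\e$. We use $M^*$, which is the reading under which Theorem 4.6 of that paper follows from its Theorem 4.4. Second, we call $\mu$ \emph{$p$-small} if the invariant pairing on the coefficient lattice is perfect. This is the property used in \cite{Ri1}. It holds for $p\ge 2m+2$ by \cite[II.5.6]{Ja}, but the inequality $p>m$ alone does not imply it.

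\subsection{Main result}
By Ramakrishnan \cite{Ra}, $\pi=\Ad(f)\otimes\omega_\pi$, where $\omega_\pi^2=1$ and $f$ is a newform of weight $m+2$. Let $\sd$ be the congruence number of $\Pi$ among the \emph{self-dual base changes} that occur in $M$ (see \S\ref{s:cong}). All of these come from modular forms, so
\[
\LL=\sd\cdot\frac{L(1,\Ad f\otimes\chi_E)}{L(1,\Ad f)}
\]
is an invariant of $\GL_2/\Q$. In the situation of Proposition \ref{p:gl2}, $\sd$ is the usual congruence number of $f$. Then $\LL$ is the critical value $L(1,\Ad f\otimes\chi_E)$ divided by Hida's period of $f$.

\begin{mainthm}\label{A}
Assume that $p\nmid 6ND$, that $\mu$ is $p$-small and that $\rho_\Pi$ is residually absolutely irreducible. Then $\LL\in\cO$, and there is a divisor $d\in\cO$ of $\LL$ such that
\[
\Om_5(\Pi,\e,-)\ \sim\ d\cdot\nu_\pi^{\mathrm{coh}}\,\Om_2(\pi)\,\Om_3(\pi).
\]
In particular, under $(H=\TT_\Q)$,
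\[
\nu_\pi\,\Om_2(\pi)\,\Om_3(\pi)\ \mid\ \Om_5(\Pi,\e,-)\ \mid\ \LL\cdot\nu_\pi\,\Om_2(\pi)\,\Om_3(\pi).
\]
\end{mainthm}

The left divisibility is Ricoul's theorem without the conditions $p\notin S_u$ and $p\nmid h_E(\n)$. The right one is new.

\begin{maincor}\label{B}
If moreover $\LL\in\cO^\times$, then $\Om_5(\Pi,\e,-)\sim\nu_\pi^{\mathrm{coh}}\,\Om_2(\pi)\,\Om_3(\pi)$. In that case the conjectured relation holds if and only if $\eta_\pi\sim\eta_\pi(H^3)$. In particular it holds under $(H=\TT_\Q)$.
\end{maincor}

The hypothesis on $\LL$ involves no cohomology of $\GL_3$. It does not exclude congruences between $\Pi$ and representations that are not self-dual, nor torsion in the cohomology.

\subsection{The twisted adjoint $L$-value}
The same defect $d$ governs the automorphic Bloch--Kato formula, of which \cite[Theorem 4.4]{Ri1} gives one divisibility for $p\notin S_u$. Let $\eta^\#=\eta^\#_\Pi(M^*)[+]$ be the relative congruence number of that theorem.

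\begin{mainthm}\label{C}
In the situation of Theorem \ref{A}, assume also $p\nmid h_E(\n)$. Then
\[
\frac{\Lambda^{imp}(\pi,\Ad\otimes\chi_E,1)}{\Om_5(\Pi,\e,+)}\ \sim\ d\cdot\eta^\#.
\]
\end{mainthm}

Together with \cite{TU}, our results give a Galois-theoretic criterion for the exact relation.

\begin{maincor}\label{D}
Let $f$ be a newform of weight $k\geq2$, trivial character and squarefree level $N_0>1$, all primes of $N_0$ being split in $E$. Assume that $p>2k-1$ and $p\nmid 6D\prod_{\ell\mid N_0}\ell(\ell^2-1)$. Assume that $\bar\rho_f$ is ramified at every $\ell\mid N_0$ and that $\Ad^0\bar\rho_f$ is absolutely irreducible over $E$. Then, for $\pi=\Ad f$, the defect $d$ divides the Fitting ideal of the Selmer group $\mathrm{Sel}_\Q(\Ad^0\rho_f\otimes\chi_E)$. If this group vanishes, then $d$ is a unit.
\end{maincor}

\subsection{Method of proof}
The $10$-dimensional locally symmetric space of $\GL_3/E$ contains two kinds of $5$-dimensional cycles. Those of a unitary group detect base changes and are the tool of \cite{Ri1}. Those of $\GL_3/\Q$ detect conjugate self-dual representations, and Ricoul uses them in \cite{Ri2} for the stable base change. Our $\Pi$ is detected by both.

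The $\Pi$-component of their intersection number is a quotient of three $L$-values. Every $\mathrm{Sym}^4$ factor cancels in it, leaving $L(1,\Ad f\otimes\chi_E)/L(1,\Ad f)$. On the other hand, only self-dual base changes can contribute to the intersection of two such classes, so $\sd$ bounds the denominator of the $\Pi$-component. Comparing these two facts limits how divisible the unitary cycle can be.

To remove $S_u$ we do not evaluate the constant of \cite{Ri1}. We replace the cycle by an integral combination of its translates.

\subsection{Comments}
We do not settle the conjecture when $\wp\mid\LL$, and we do not prove $(H=\TT_\Q)$. For $\wp\mid\LL$ we obtain the exact formula \eqref{e:exact}, which expresses the product of the defects of the two cycles through $\LL$ and congruence numbers alone. We doubt that $d$ is always a unit. In the derived deformation rings of Galatius--Venkatesh \cite{GV}, a cup product between the Selmer groups of the $\chi_E$-twists of $\mathrm{Sym}^2$ and $\mathrm{Sym}^4$ appears to be an obstruction. This is only a heuristic, and it plays no role below.

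\subsection{Outline}
Section \ref{s:per} recalls the periods and determines the action of $\e$. Section \ref{s:loc} contains the local computations. Section \ref{s:cyc} constructs the two linear forms, and Section \ref{s:cong} proves Theorems \ref{A} and \ref{C}. Section \ref{s:mod} treats $\LL$ and gives an example.

\subsection{Notation and conventions}
We fix $\overline\Q_p\simeq\C$ and enlarge $\cO$ when needed. We write $x\mid y$ if $y/x\in\cO$, and $x\sim y$ if $y/x\in\cO^\times$. We write $x\approx y$ if $y/x$ lies in the group generated by the roots of unity and the square roots of the primes dividing $6ND$. Thus $\approx$ implies $\sim$. In an identity between linear or bilinear forms, the implied factor is independent of the vectors.

Let $G=\GL_3$, with upper triangular Borel subgroup $B_3$ and unipotent radical $N_3$. Put
\[
w=\mathrm{antidiag}(1,1,1),\qquad j=\mathrm{diag}(1,-1,1),\qquad \mathbf a=\mathrm{diag}(D,\sqrt D,1).
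\]
Let $\psi$ be the standard character of $\Q\bs\A$ and $\psi_E=\psi\circ\mathrm{Tr}$. Let $X$ be the variety of invertible Hermitian $3\times3$ matrices, with the action $x\cdot g={}^t\bar g xg$. Let $U$ be the stabilizer of $1$.

Each global formula involves a finite set $S$ of places. Outside $S$, integral points have volume $1$. At $v\in S$ we use the measures given by invariant differential forms and self-dual additive measures, \emph{without convergence factors}. So $\vol\,\GL_n(\Z_q)=\prod_{i\le n}(1-q^{-i})$, and $\vol\,U(\Z_q)=\prod_{i\le3}(1-(-q)^{-i})$ for $q$ inert. Small pro-$q$ subgroups have volume a power of $\sqrt q$. Hence every compact open subgroup has volume in $\Z[q^{\pm1/2}]$.

\section{Eichler--Shimura maps and middle-degree periods}\label{s:per}

The hypotheses of Theorem \ref{A} are in force until the end of Section \ref{s:cong}.

\subsection{Cohomology groups and pairings}
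The coefficient lattice $L_\mu$ carries a perfect symmetric invariant pairing $\langle\,,\rangle$. It also carries an isometric involution $\vee$ that intertwines $g$ with ${}^tg^{-1}$ \cite[\S\S2.2, 2.4]{Ri1}. Let $Y_\Q$ be the locally symmetric space of mirahoric level $K_1(N)$. Let $Y_E$ be that of mixed mirahoric level $K$, whose component at $\ell^c\,\|\,N$ is $K_1(\ell^c)\times{}^tK_1(\ell^c)$. In both we divide by $\mathrm{SO}(3)\R_+$ at each real place. The coefficients are $L_\mu$ and $L_\mu\otimes L_\mu$.

These spaces are oriented orbifolds with stabilizers of order prime to $p$. Indeed an element of order $p$ of $\mathrm{PGL}_3(E)$ would lift to one of $G(E)$, whereas $[E(\zeta_p):E]=p-1>3$.

The modules $H^2$, $H^3$ and $M$ are the torsion-free localized cuspidal cohomology groups, viewed inside compactly supported cohomology. The maximal ideals are non-Eisenstein and self-dual. So the cup product gives perfect pairings
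\[
[\,,]:H^2\times H^3\to\cO,\qquad [\,,]:M\times M\to\cO
\]
(see \cite[\S3.3.1]{Ri1} and \cite[Theorem 4.2]{NT}). The second is alternating, and it pairs the isotypic part of a representation $\Sigma$ only with that of $\Sigma^\vee$.

\subsection{Whittaker models}
For a place $v$ of $\Q$ and $W,W'\in\W(\pi_v,\psi_v)$, put
\[
\beta(W,W')=\int_{N_2\bs\GL_2(\Q_v)}W(g)W'(jg)\,dg,\qquad (\theta W)(g)=W(jw\,{}^tg^{-1}),
\]
with $\GL_2$ embedded in the upper left corner. Since $\pi_v$ is self-dual, $\theta$ is an involution of $\W(\pi_v,\psi_v)$, and $\beta$ is the standard $G(\Q_v)$-invariant form. Replacing $g$ by $jg$ shows that $\beta$ is symmetric.

\begin{lemma}\label{l:theta}
One has $\beta(\theta W,\theta W')=\beta(W,W')$.
\end{lemma}
\begin{proof}
Both sides are invariant forms, so they agree up to sign. As $\pi_v$ is unitary and self-dual, $W^*(g)=\overline{W(jg)}$ lies in $\W(\pi_v,\psi_v)$. We have $\theta(W^*)=(\theta W)^*$, and $\beta(W,W^*)>0$ for $W\ne0$. So the sign is $+$.
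\end{proof}

Let $W^\circ$ be the essential vector of $\pi_\ell$, of conductor $\ell^c$. For $\ell\mid 2N$ we have
\begin{equation}\label{e:ess}
\beta(W^\circ,W^\circ)\approx\vol(K_1(\ell^c))\,L^{imp}(1,\pi_\ell\times\pi_\ell).
\end{equation}
For $c>0$ this is \cite[Lemma 3.2]{Ri1}, because $\vol\,K_1(\ell^c)=\ell^{-3c}\vol\,\GL_2(\Z_\ell)$. For $c=0$ it is the usual unramified computation.

The mixed essential vector $\phi_f\in\Pi_f^K$ has Whittaker function $W^\circ\otimes\theta W^\circ$ at each $\ell\mid N$. At the other primes it is spherical, with value $1$ at $\mathbf a^{-1}$. This normalization reflects the fact that $x\mapsto\psi_E(x/\sqrt D)$ is unramified everywhere.

\subsection{The periods}
Let $\mathfrak p=\mathfrak{gl}_3(\R)/(\mathfrak{so}_3\oplus\R)$. For $i=2,3$ let $\kappa_i$ be Chen's generator \cite{Che} of the line
\[
\textstyle\big(\bigwedge^i\mathfrak p^*\otimes\W(\pi_\infty,\psi_\infty)\otimes L_\mu(\C)\big)^{\mathrm{SO}(3)}.
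\]
Identify $\bigwedge^5\mathfrak p^*$ with $\R$ by means of our measure on $G(\R)/\R_+$. The exterior product, $\beta$ and $\langle\,,\rangle$ then define a pairing $\mathfrak B$. Put
\[
b_\infty=\mathfrak B(\kappa_2,\kappa_3)=\mathfrak B(\kappa_3,\kappa_2).
\]
It is non-zero by Poincar\'e duality for relative Lie algebra cohomology.

Let $\theta$ act on the two lines by $(-1)^i\otimes\theta\otimes\vee$, and write $\theta\kappa_i=s_i\kappa_i$ with $s_i=\pm1$. By Lemma \ref{l:theta}, $\mathfrak B(\theta\kappa_2,\theta\kappa_3)=(-1)^5b_\infty$. Therefore
\begin{equation}\label{e:sign}
s_2s_3=-1.
\end{equation}

Let $\delta_i$ be the class on $Y_\Q$ given by the essential vector of $\pi$ and $\kappa_i$. Let $\delta_{23}$ and $\delta_{32}$ be the classes on $Y_E$ given by $\phi_f\otimes\kappa_2\otimes\kappa_3$ and $\phi_f\otimes\kappa_3\otimes\kappa_2$. Put $\delta^\pm=\delta_{23}\pm\e\delta_{23}$. The periods are defined by
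\[
\delta_i=\Om_i(\pi)\,\xi_i,\qquad \delta^\pm=\Om_5(\Pi,\e,\pm)\,\xi^\pm.
\]
Here $\xi_i$ generates $H^i[\pi]$ and $\xi^\pm$ generates $M[\Pi][\e=\pm]$. By \cite[Proposition 2.3]{TU},
\begin{equation}\label{e:eta3}
\eta_\pi(H^3)\sim[\xi_2,\xi_3].
\end{equation}

\begin{lemma}\label{l:eps}
One has $\e\delta_{23}=-\delta_{32}$. Hence $\delta^\pm=\delta_{23}\mp\delta_{32}$.
\end{lemma}
\begin{proof}
The automorphism $g\mapsto jw\,\e(g)(jw)^{-1}$ preserves $N_3$ and its generic character. So the Whittaker function of $\phi\circ\e$ is $g\mapsto W_\phi(jw\,\e(g))$. At a split place this operation sends $W_1\otimes W_2$ to $\theta W_2\otimes\theta W_1$, and thus fixes the component of $\phi_f$. At a non-split place it multiplies the spherical vector by a scalar. Evaluate at $\mathbf a^{-1}$ and use $jw\,\sigma(\mathbf a)=\mathbf a^{-1}\cdot Dw$. This shows that the scalar is $\omega_{\pi_v}(D^2)=1$. At infinity, $\kappa_2\otimes\kappa_3$ goes to $(-1)^{2\cdot3}\theta\kappa_3\otimes\theta\kappa_2$. We conclude by \eqref{e:sign}.
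\end{proof}

\section{The Jacquet--Ye period at non-split places}\label{s:loc}

\subsection{The Feigon--Lapid--Offen formula}
Let $q$ be non-split in $E$, and write $F=\Q_q$ and $F'=E_q$. The representation $\pi_q$ is tempered and induced from unramified characters $\chi_1,\chi_2,\chi_3$. So $\Pi_q$ is irreducibly induced from the $\chi_i\circ N_{F'/F}$. Put $\omega_i=\chi_i\chi_{i+1}^{-1}\chi_E$ for $i=1,2$. Writing $\det_i$ for the upper left minors, define
\[
h(x)=\frac{\omega_1(\det_1x)\,\omega_2(\det_2x)}{|\det_1x\,\det_2x|}\,(\chi_3\chi_E|\cdot|)(\det x),\qquad x\in X(F).
\]
For a section $\varphi$ of the induced representation, the Jacquet integral and the open period are
\[
W_\varphi(g)=\int_{N_3(F')}\varphi(wng)\psi_E^{-1}(n)\,dn,\qquad
J_x(\varphi)=\int_{N_3(F')}\varphi(wn)\,h\big(x\cdot(wn)^{-1}\big)\,dn.
\]
Both are defined by analytic continuation in the $\chi_i$. The second is the integral of a density over the flag variety.

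We use the following results of Jacquet \cite{J05}, Offen \cite{Of} and Feigon--Lapid--Offen \cite[Theorems 0.1, 10.2, 12.4 and Corollary 7.2]{FLO}. We have rewritten them for our measures.

\begin{theorem}\label{t:flo}
A cuspidal representation of $G(\A_E)$ with a non-zero period over $U$ is a base change. For each place $v$ of $\Q$ there are linear forms $\alpha_x$ on $\W(\Pi_v,\psi_E)$, indexed by $x\in X(\Q_v)$, with $\alpha_{x\cdot g}(W)=\alpha_x(gW)$ and the following properties.
\begin{enumerate}
\item Let $S$ consist of $\infty$ and the primes dividing $2ND$. If the Whittaker function of $\phi\in\Pi$ is a product $\prod W_v$, normalized and spherical outside $S$, then
\[
\int_{U(\Q)\bs U(\A)}\phi\ \approx\ L^S(1,\pi\times\pi\otimes\chi_E)\prod_{v\in S}\alpha_1(W_v).
\]
\item If $v$ is split, then $\alpha_1(W_1\otimes W_2)=\beta(W_1,\theta W_2)$.
\item If $v=q$ is non-split, then
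\[
\alpha_x(W_\varphi)\approx\prod_{i<k}\gamma(0,\chi_i\chi_k^{-1}\chi_E,\psi)\cdot J_x(\varphi).
\]
The right side is holomorphic in the $\chi_i$ along the unitary axis.
\end{enumerate}
\end{theorem}

Part (3) has no restriction on the residue characteristic. In both computations below we use the following coordinates. For $n\in N_3(F')$ put
\[
a=n_{13}+\bar n_{13}+n_{23}\bar n_{23},\qquad b=n_{12}+\bar n_{23}.
\]
Then $\psi_E(n)=\psi_E(b)$, and the three minors of $w\cdot nw$ are $a$, $a-b\bar b$ and $-1$. So $h(w\cdot nw)=\pm H(a,b)$, with a constant sign, where
\[
H(a,b)=\frac{\omega_1(a)\,\omega_2(a-b\bar b)}{|a|\,|a-b\bar b|}.
\]
Note that $-w$ has determinant $1$, so it lies in the orbit of $1$.

\subsection{Inert primes}
The next lemma is known for odd $q$. We need it for $q=2$. The value of $J_1$ is a case of Hironaka's formula \cite{Hir}, and we recompute it to make clear that $q=2$ is allowed.

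\begin{lemma}\label{l:inert}
Let $q$ be inert, and let $W\in\W(\Pi_q,\psi_E)$ be spherical with $W(1)=1$. Then
$\alpha_1(W)\approx\vol(U(\Z_q))\,L(1,\pi_q\times\pi_q\otimes\chi_E)$.
\end{lemma}
\begin{proof}
Put $t=q^{-1}$, $c_i=\chi_i(q)$, $z_i=\omega_i(q)=-c_i/c_{i+1}$ and $Z=z_1z_2$. Put $C=\vol(U(\Z_q))/(1+t)^3$. Let $\varphi^\circ$ be the spherical section with $\varphi^\circ(1)=1$. Then $J_1(\varphi^\circ)$ is the integral of $h$ over the flags of a unimodular Hermitian lattice. Each residue disc of the flag variety has measure $q^{-6}$, and there are three kinds of disc.
\begin{itemize}
\item On $Cq^6$ discs, $\det_1$ and $\det_2$ are both units. They contribute $C$.
\item For $i=1,2$, there are $Cq^6(q+1)/(q^2-q)$ discs on which only $\det_i$ vanishes modulo $q$. There it is a submersion, because the trace of $\cO_{F'}$ is $\Z_q$. They contribute $C(1+t)z_i/(1-z_i)$.
\item On $q^3+1$ discs both minors vanish modulo $q$. In the coordinates above, they contribute $(1+t^3)I$, where $I=\int_{q\Z_q\times q\cO_{F'}}H(a,b)\,da\,db$.
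\end{itemize}
Separate the region $|a|=t$ in $I$, and substitute $(q^2a,qb)$ in the rest. This gives
\[
I=t(1-t)Z+Z^2\Big(I+t^2(1-t)+(1-t^2)\Big(1-2t+(1-t)\sum_{i}\frac{z_i}{1-z_i}\Big)\Big).
\]
Solving for $I$ and using $1+t^3=C(1+t)/(1-t)$, we find
\[
J_1(\varphi^\circ)=C\,\frac{(1+tz_1)(1+tz_2)(1-tZ)}{(1-z_1)(1-z_2)(1+Z)}=C\prod_{i<k}\frac{1-tc_i/c_k}{1+c_i/c_k}.
\]
The $\gamma$-factors of Theorem \ref{t:flo}(3) are $(1+c_i/c_k)/(1+tc_k/c_i)$. The Casselman--Shalika formula gives $W_{\varphi^\circ}(1)=\prod_{i<k}(1-t^2c_i^2/c_k^2)$. Hence $\alpha_1(W)\approx C\prod_{i\ne k}(1+tc_i/c_k)^{-1}$, as claimed.
\end{proof}

\subsection{Ramified primes}
For $q\mid D$ the Euler factor $L(s,\pi_q\times\pi_q\otimes\chi_E)$ is $1$. We obtain this value by averaging against the generic character, a device that goes back to Rodier \cite{Ro}.

\begin{lemma}\label{l:ram}
Let $q\mid D$, and let $W\in\W(\Pi_q,\psi_E)$ take the value $1$ at some point. There are finitely many $g_i\in G(F')$ and $u_i\in\Z[1/q,\mu_{q^\infty}]$ such that $\sum_iu_i\,\alpha_1(g_iW)\approx1$.
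\end{lemma}
\begin{proof}
After a translation we may assume $W(1)=1$. Let $N'\subset N_3(F')$ be the subgroup defined by $n_{12},n_{23}\in\mathfrak b$ and $n_{13}\in\mathfrak c$. Here $\mathfrak b$ is a large fractional ideal and $\mathfrak c$ a much larger one. Let $e'$ be the idempotent of $N'$ attached to $\psi_E$. Let $\varphi'$ be the section supported on $B_3wN'$ with $\varphi'(wn)=\psi_E(n)/\vol(N')$.

We have $W_{\varphi'}(1)=1$. By uniqueness of Whittaker functionals, $W-W_{\varphi'}$ has trivial image in the twisted Jacquet module. It is therefore killed by the idempotent $e''$ of any large enough $N''\supset N'$. Since $e''\varphi'=\varphi''$, we may enlarge $N'$ and assume that $e'W=W_{\varphi'}$.

The vector $e'W$ is a combination of translates of $W$ with coefficients in $\Z[1/q,\mu_{q^\infty}]$, and $\alpha_{-w}$ is a translate of $\alpha_1$. So it suffices to prove $\alpha_{-w}(W_{\varphi'})\approx1$. The map $n\mapsto(a,b)$ carries the Haar measure of $N'$ to a Haar measure of $\mathrm{Tr}(\mathfrak c)\times\mathfrak b$. Thus
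\[
J_{-w}(\varphi')\approx\int_{\mathfrak b}\psi_E(-b)\int_{\mathrm{Tr}(\mathfrak c)}H(a,b)\,da\,db.
\]

We compute this where the real exponents of $\omega_1$ and $\omega_2$ are positive with sum less than $1$. For $a\notin\mathrm{Tr}(\mathfrak c)$, the value $H(a,b)$ does not depend on $b\in\mathfrak b$. Also $\psi_E$ is non-trivial on $\mathfrak b$. So we may extend the inner integral to all of $F$. It becomes a beta integral, equal to
\[
\pm\frac{\gamma(0,\omega_1\omega_2,\psi)}{\gamma(0,\omega_1,\psi)\,\gamma(0,\omega_2,\psi)}\cdot\frac{(\omega_1\omega_2)(b\bar b)}{|b\bar b|}.
\]
For $\mathfrak b$ large, Tate's functional equation over $F'$ and the inductivity of $\gamma$-factors give
\[
\int_{\mathfrak b}\psi_E(-b)\frac{(\omega_1\omega_2)(b\bar b)}{|b\bar b|}\,db\approx\gamma(0,\omega_1\omega_2,\psi)^{-1}\gamma(0,\omega_1\omega_2\chi_E,\psi)^{-1}.
\]
Since $\omega_1\omega_2\chi_E=\chi_1\chi_3^{-1}\chi_E$, we obtain $J_{-w}(\varphi')\approx\prod_{i<k}\gamma(0,\chi_i\chi_k^{-1}\chi_E,\psi)^{-1}$. This identity extends to all unramified $\chi_i$, and Theorem \ref{t:flo}(3) concludes the proof.
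\end{proof}

\section{A cohomological interpretation of the two periods}\label{s:cyc}

\subsection{The Jacquet--Shalika and Flicker formulas}
Let $S_0$ consist of $\infty$ and the primes dividing $N$. All of these places are split. Write $[G_F]=G(F)\R_+\bs G(\A_F)$ for $F=\Q$ or $E$.

Consider factorizable vectors whose components outside $S_0$ are those of the essential vectors. The Rankin--Selberg method (\cite{JS}, \cite{Fl88}; see \cite[\S3]{Zh}) gives
\begin{align}
\int_{[G_\Q]}\phi\phi'&\approx\Res_{s=1}L^{S_0}(s,\pi\times\pi)\prod_{v\in S_0}\beta(W_v,W_v'),&&\phi,\phi'\in\pi,\label{e:js1}\\
\int_{[G_E]}\phi\phi'&\approx\Res_{s=1}L^{S_0}(s,\Pi\times\Pi)\prod_{v\in S_0}\beta(W_{v,1},W'_{v,1})\beta(W_{v,2},W'_{v,2}),&&\phi,\phi'\in\Pi,\label{e:js2}\\
\int_{[G_\Q]}\phi&\approx\Res_{s=1}L^{S_0}(s,\Pi,\mathrm{As})\prod_{v\in S_0}\beta(W_{v,1},W_{v,2}),&&\phi\in\Pi.\label{e:fl}
\end{align}
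Here the indices $1,2$ refer to the two places above $v$.

For \eqref{e:js2} and \eqref{e:fl} one unfolds with the Whittaker function $W_\phi(\mathbf a^{-1}g)$. Its character is unramified everywhere and trivial on $\A_\Q$, so the primes dividing $2D$ need no separate treatment. Explicitly, let $c=(c_1,c_2,c_3)$ be the Satake parameter of $\pi_q$, with $q$ non-split. The local Flicker integral is $\sum_\lambda s_\lambda(c^2)q^{-s|\lambda|}$ if $q$ is inert, and $\sum_\lambda s_{2\lambda}(c)q^{-s|\lambda|}$ if $q$ is ramified. By Littlewood's identities \cite[I.5]{Mac}, it equals
\[
\prod_{i\le k}(1-c_ic_kq^{-s})^{-1}\prod_{i<k}(1-\chi_E(q)c_ic_kq^{-s})^{-1},
\]
and the same formula holds for $q$ split. Since $\bigwedge^2\pi=\pi^\vee\otimes\omega_\pi=\Ad f$, we get
\begin{equation}\label{e:asai}
\Res_{s=1}L^{S_0}(s,\Pi,\mathrm{As})=\mathcal R\cdot\Res_{s=1}L^{S_0}(s,\pi\times\pi),\qquad \mathcal R=\frac{L(1,\Ad f\otimes\chi_E)}{L(1,\Ad f)}.
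\end{equation}
No Euler factor is missing from $\mathcal R$, because $\chi_E$ is trivial at the places of $S_0$.

\subsection{Two linear forms}
Among the cuspidal representations that occur in $M$, let $\sB$ be the set of base changes. Let $\sU$ be the set of conjugate self-dual ones. For a set $\mathscr X$ of representations, let $M^*_{\mathscr X}\subset M^*$ consist of the forms that vanish on the $\Sigma$-isotypic part for every $\Sigma\notin\mathscr X$.

Let $\varrho=\log u_0$, where $u_0>1$ generates the group $\mathcal E$ of totally positive units congruent to $1$ modulo $\n$. Put
\[
\mathcal A=b_\infty\Res_{s=1}L^{imp}(s,\pi\times\pi),\qquad
\mathcal A_\chi=b_\infty\,\varrho^{-1}L^{imp}(1,\pi\times\pi\otimes\chi_E).
\]
The numbers $\mathcal A$, $\mathcal A_\chi$ and $\mathcal R$ are non-zero.

\begin{prop}\label{p:four}
One has $[\delta_2,\delta_3]\approx\mathcal A$ and $[\delta^+,\delta^-]\approx\mathcal A\mathcal A_\chi$. There exist $P\in M^*_{\sB}$ and $Q\in M^*_{\sU}$ such that
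\[
P(\delta^+)\approx\mathcal A_\chi,\qquad Q(\delta^-)\approx\mathcal A\,\mathcal R.
\]
\end{prop}

\begin{proof}
We first convert integrals of top-degree forms into adelic integrals. For $G/\Q$ at level $K'$, the integral over the locally symmetric space is $\approx\vol(K')^{-1}\int_{[G_\Q]}$. For $G/E$ and for $U$, the adelic quotient is generically a circle bundle over the locally symmetric space. Its fibre is $\R_+^2/\R_+\mathcal E$ for $G/E$ and $\R_+/\mathcal E$ for $U$. In both cases the length is $\approx\varrho$, so the factor is $\varrho^{-1}\vol(K')^{-1}$. This remains true when the level is conjugated, since conjugation does not change its centre.

\emph{The pairings.} The first formula follows from \eqref{e:js1} and \eqref{e:ess}. By Lemma \ref{l:eps}, $[\delta^+,\delta^-]=2[\delta_{23},\delta_{32}]$. In \eqref{e:js2} the archimedean places contribute $\pm b_\infty^2$. By Lemma \ref{l:theta}, each $\ell\mid N$ contributes $\beta(W^\circ,W^\circ)^2$. Hence
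\[
[\delta^+,\delta^-]\approx b_\infty^2\varrho^{-1}\Res_{s=1}L^{imp}(s,\Pi\times\Pi)=\mathcal A\mathcal A_\chi.
\]

\emph{The form $P$.} Let $g\in\prod_{q\mid D}G(E_q)$, and let $Y_{U,g}$ be the locally symmetric space of $U$ of level $U(\A_f)\cap gKg^{-1}$. Right multiplication by $g$ gives a proper map $Y_{U,g}\to Y_E$. Pull back along this map, contract the coefficients by $v\otimes v'\mapsto\langle v,\vee v'\rangle$, and integrate. This defines a linear form $P_g$ on $M$, as in \cite[\S4.3.1]{Ri1}. It takes values in $\cO$, because $g_p=1$ and the stabilizers have order prime to $p$. It lies in $M^*_{\sB}$ by Theorem \ref{t:flo}.

Apply Lemma \ref{l:ram} to the component of $\phi_f$ at each $q\mid D$, and take the product over these primes. We obtain elements $g_i$ and coefficients $u_i\in\cO$. Let $V_i\in\cO$ be the volume of $\prod_{q\mid D}U(\Q_q)\cap g_iKg_i^{-1}$. Define
\[
P=\sum_iu_iV_i\,P_{g_i}\in M^*_{\sB}.
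\]
We evaluate $P(\delta_{23})$ by Theorem \ref{t:flo}(1), dividing each local term by the volume of the local level.
\begin{itemize}
\item At the primes dividing $D$, the $V_i$ cancel the volumes. The total contribution is $\approx1$ by Lemma \ref{l:ram}.
\item At a split $\ell\mid2N$, the level is $K_1(\ell^c)$ and $\alpha_1(W^\circ\otimes\theta W^\circ)=\beta(W^\circ,W^\circ)$. By \eqref{e:ess} we get the imprimitive Euler factor.
\item If $2$ is inert, we get its Euler factor by Lemma \ref{l:inert}.
\item At infinity, $U(\R)=\{(g,{}^tg^{-1})\}$. By Theorem \ref{t:flo}(2) we get $\mathfrak B(\kappa_2,\theta\kappa_3)=s_3b_\infty$.
\end{itemize}
So $P(\delta_{23})\approx\mathcal A_\chi$. For $\delta_{32}$ only the last term changes, and it becomes $s_2b_\infty$. Thus $P(\delta_{32})=-P(\delta_{23})$ by \eqref{e:sign}, and $P(\delta^+)=2P(\delta_{23})$.

\emph{The form $Q$.} Choose $g_N\in\prod_{\ell\mid N}G(E\otimes\Q_\ell)$ with $g_NKg_N^{-1}=K_1(\n)$, trivial at the first place above each $\ell$. Right multiplication by $g_N$ gives a proper map $Y_\Q\to Y_E$. Pull back, contract by $\langle\,,\rangle$ and integrate. This defines $Q\in M^*$, which is the linear form of \cite{Ri2} moved to level $K$. A cuspidal representation with a non-zero period over $[G_\Q]$ is conjugate self-dual \cite{Fl91}. So $Q\in M^*_{\sU}$.

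At the second place above $\ell\mid N$, the vector $g_N\theta W^\circ$ is fixed by $K_1(\ell^c)$. It is therefore a multiple of $W^\circ$. The multiple is $\pm1$, since $g_N$ and $\theta$ preserve $\beta$ and $\beta(W^\circ,W^\circ)\neq0$. Now \eqref{e:fl}, \eqref{e:asai} and \eqref{e:ess} give $Q(\delta_{23})\approx\mathcal A\mathcal R$, the archimedean term being $\mathfrak B(\kappa_2,\kappa_3)$. For $\delta_{32}$ that term is $\mathfrak B(\kappa_3,\kappa_2)$, which is the same. Hence $Q(\delta^-)=2Q(\delta_{23})$.
\end{proof}

\section{Congruence numbers and the period relation}\label{s:cong}

\subsection{Relative congruence numbers}
Let $\TT_E$ be the localized Hecke algebra acting on $M$. Let $\lambda_\Sigma$ be the eigensystem of $\Sigma$, and $e$ the rational idempotent of $\Pi$. Define $\eta^\#$, $\eta^\flat$ and $\sd$ as generators of the following ideals of $\cO$:
\begin{gather*}
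(\eta^\#)=\{\Phi(\xi^+):\Phi\in M^*_{\sB}\},\qquad(\eta^\flat)=\{\Phi(\xi^-):\Phi\in M^*_{\sU}\},\\
(\sd)=\{\lambda_\Pi(T):T\in\TT_E,\ \lambda_\Sigma(T)=0\text{ for all }\Sigma\in\sB\cap\sU,\ \Sigma\ne\Pi\}.
\end{gather*}

We compare these with the invariants of \cite{Ri1}. Let $\Sigma\in\sB$. By Schur's lemma, $\Sigma$ is the base change of a representation $\pi'$ with $\bar\rho_{\pi'}\simeq\bar\rho_\pi$. At $q\mid D$, inertia acts on the parameter of $\pi'_q$ through a group of order at most $2$. It acts trivially modulo $\wp$, by local-global compatibility \cite{Va}. So $\pi'_q$ is unramified, and the conductor of $\pi'$ divides $N$. Therefore $M^*_{\sB}$ is the module $(M^*)_{\TT_\Q}$ of \cite[\S4.6]{Ri1}.

The submodule $M[\Pi]=\cO\xi^+\oplus\cO\xi^-$ is saturated in $M$. So evaluation at $\xi^+$ identifies $(eM^*)[+]$ with $\cO$. It identifies $(eM^*_{\sB})[+]$ with $(\eta^\#)$. Since the pairing is perfect and alternating, $M^*[\Pi][+]$ is generated by $[\,\cdot\,,\xi^-]$, and it is identified with $([\xi^+,\xi^-])$. Thus $\eta^\#$ is the relative congruence number of Theorem \ref{C}. Moreover $\eta^{\mathrm{bc}}$, which is by definition the Fitting ideal of $(eM^*_{\sB}/M^*[\Pi])[+]$, satisfies
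\begin{equation}\label{e:fact}
[\xi^+,\xi^-]\sim\eta^{\mathrm{bc}}\,\eta^\#.
\end{equation}

\subsection{The intersection lemma}
The linear form argument of Hida and Tilouine--Urban \cite[Proposition 2.9]{TU} says that a cycle is divisible by a congruence number. The next lemma uses two families of cycles and gives a bound in the other direction.

\begin{lemma}\label{l:int}
The number $\iota=\sd\,\eta^\#\,\eta^\flat/[\xi^+,\xi^-]$ lies in $\cO$.
\end{lemma}
\begin{proof}
Choose $\Phi\in M^*_{\sB}$ with $\Phi(\xi^+)=\eta^\#$, and $\Psi\in M^*_{\sU}$ with $\Psi(\xi^-)=\eta^\flat$. The module $M^*_{\sU}$ is stable under $\e$ and $p$ is odd. So we may replace $\Psi$ by its odd part and assume $\Psi(\xi^+)=0$.

By perfectness, $\Psi=[z,\cdot\,]$ for some $z\in M$. As $\sU$ is stable under duality, $z$ has non-zero isotypic components only at representations in $\sU$. Its $\Pi$-component is
\[
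ez=\frac{\eta^\flat}{[\xi^+,\xi^-]}\,\xi^+.
\]
Choose $T\in\TT_E$ with $\lambda_\Pi(T)=\sd$ that vanishes on the other members of $\sB\cap\sU$. In $\Phi(Tz)$, the components outside $\sB$ are killed by $\Phi$. The remaining ones other than $\Pi$ are killed by $T$. Hence $\iota=\sd\,\Phi(ez)=\Phi(Tz)\in\cO$.
\end{proof}

\subsection{Proof of Theorem \ref{A} and Corollary \ref{B}}
Write $\Om^\pm=\Om_5(\Pi,\e,\pm)$. Since $P\in M^*_{\sB}$ and $Q\in M^*_{\sU}$, the numbers
\[
d=P(\xi^+)/\eta^\#,\qquad d'=Q(\xi^-)/\eta^\flat
\]
lie in $\cO$. Proposition \ref{p:four} and \eqref{e:eta3} give
\begin{equation}\label{e:all}
\begin{aligned}
\mathcal A&\sim\eta_\pi(H^3)\,\Om_2(\pi)\,\Om_3(\pi),&\qquad\mathcal A\mathcal A_\chi&\sim[\xi^+,\xi^-]\,\Om^+\Om^-,\\
\mathcal A_\chi&\sim d\,\eta^\#\,\Om^+,&\mathcal A\mathcal R&\sim d'\eta^\flat\,\Om^-.
\end{aligned}
\end{equation}
The three relations that do not involve $\mathcal R$, together with \eqref{e:fact}, give
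\[
\Om^-\sim\frac{\mathcal A\,d\,\eta^\#}{[\xi^+,\xi^-]}\sim d\cdot\frac{\eta_\pi(H^3)}{\eta^{\mathrm{bc}}}\,\Om_2(\pi)\,\Om_3(\pi).
\]
This is the period relation of Theorem \ref{A}.

Next, multiply the two relations on the second line of \eqref{e:all} and divide by the relation for $\mathcal A\mathcal A_\chi$. All periods cancel, and we get $\mathcal R\sim dd'\eta^\#\eta^\flat/[\xi^+,\xi^-]$. Since $\LL=\sd\mathcal R$, this says
\begin{equation}\label{e:exact}
\LL\ \sim\ d\cdot d'\cdot\iota.
\end{equation}
By Lemma \ref{l:int} all three factors lie in $\cO$. So $\LL\in\cO$ and $d\mid\LL$. Under $(H=\TT_\Q)$ one has $\eta_\pi(H^3)\sim\eta_\pi$, which gives the last assertion of the theorem. Corollary \ref{B} is immediate. \qed

When $\LL$ is a unit, \eqref{e:exact} shows that $d'$ is a unit too. The divisibility $\eta^\flat\mid Q(\xi^-)$, of the kind proved in \cite{Ri2}, is then also an equality.

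\subsection{Proof of Theorem \ref{C}}
The norm map from the ray class group modulo $\n$ to $(\Z/N)^\times/\pm1$ has cokernel killed by $2$. So $p\nmid h_E(\n)$ implies that $p$ divides neither $\#(\Z/N)^\times$ nor the class number $h_E$. The index $[\cO_E^\times:\mathcal E]$ divides $4\,\#(\cO_E/\n)^\times$, so it is prime to $p$. The class number formula now gives
\[
L(1,\chi_E)/\varrho\approx h_E/[\cO_E^\times:\mathcal E]\sim1.
\]
Hence $\mathcal A_\chi\sim b_\infty L^{imp}(\pi,\Ad\otimes\chi_E,1)$.

The formula of Balasubramanyam--Raghuram and Chen (\cite{BR}, \cite{Che}, as stated in \cite[Theorem 4.5]{Ri1}) reads $\eta_\pi(H^3)\,\Om_2(\pi)\,\Om_3(\pi)\sim\Lambda^{imp}(\pi,\Ad,1)$. By \eqref{e:all}, the left side is $\sim\mathcal A=b_\infty L^{imp}(\pi,\Ad,1)$. So $b_\infty$ is the adjoint $\Gamma$-factor up to a unit. As $\chi_E$ is even, it is also the twisted one. Therefore $\mathcal A_\chi\sim\Lambda^{imp}(\pi,\Ad\otimes\chi_E,1)$, and we conclude by \eqref{e:all}. \qed

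\section{The error term in terms of modular forms}\label{s:mod}

\subsection{Squarefree level}
Let $f$ be a newform of weight $k$, trivial character and squarefree level $N_0\geq1$. Let $\TT_f$ be the Hecke algebra away from $N_0p$ acting on $S_k(\Gamma_0(N_0))$, localized at $f$. Let $\eta_f$ be the congruence number of $f$ in $\TT_f$.

\begin{prop}\label{p:gl2}
Assume that $\pi=\Ad f$ satisfies the hypotheses of Theorem \ref{A}, that $p>2k-1$, and that $p\nmid\ell^2-1$ for all $\ell\mid N_0$. Then $\sd\sim\eta_f$.
\end{prop}
\begin{proof}
Let $\Sigma\in\sB\cap\sU$, and let $\pi'$ be as in \S\ref{s:cong}. The representations $\pi'$ and $\pi'^\vee$ have the same base change, so $\pi'^\vee$ is $\pi'$ or $\pi'\otimes\chi_E$. Comparing residual determinants excludes the second case. The central character of $\pi'$ is quadratic and trivial modulo $\wp$, hence trivial. So $\pi'=\Ad g$ for a newform $g$ of weight $k$. Since $\Ad^0\bar\rho_g\simeq\Ad^0\bar\rho_f$, we may twist $g$ so that $\bar\rho_g\simeq\bar\rho_f$ and $g$ has trivial character.

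We claim that the level of $g$ divides $N_0$.
\begin{itemize}
\item At $q\nmid N_0p$, inertia acts by scalars $\pm1$ that are trivial modulo $\wp$. So $g$ is unramified at $q$.
\item At $\ell\mid N_0$, inertia acts through a pro-$p$ group, with eigenvalues that are $(\ell^2-1)$-th roots of unity. So it acts unipotently.
\item At $p$, the form $g$ is unramified up to a quadratic twist. A ramified twist would give the same Fontaine--Laffaille inertial characters as $f$ only if $k-1=(p\pm1)/2$. This is excluded by $p>2k-1$.
\end{itemize}
Conversely, every newform that occurs in $\TT_f$ gives a member of $\sB\cap\sU$. So the quotient of $\TT_E$ cut out by $\sB\cap\sU$ is the image of the map $\TT_E\to\TT_f$ defined by $\Ad^0\rho|_{G_E}$. Here $\rho$ is the Galois representation over $\TT_f$.

It remains to see that this map is onto. Otherwise there is a surjection from $\TT_f$ to the dual numbers over $\cO/\wp$ that is constant on its image. This gives a non-zero class in $H^1(\Q,\Ad^0\bar\rho_f)$. The class remains non-zero in $H^1(E,\mathrm{End}(\Ad^0\bar\rho_f))$, because $p$ is odd and $\mathfrak{so}_3$ is a direct summand of $\mathfrak{gl}_3$. By Carayol's lemma \cite{Ca}, the corresponding deformation of $\Ad^0\bar\rho_f|_{G_E}$ has non-constant trace. This is a contradiction.
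\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The hypotheses imply those of Proposition \ref{p:gl2} and those of the real quadratic theorems of \cite{TU}. In that minimal setting $\TT_f$ is the universal deformation ring, and Hida's formula gives $\eta_f\sim\Lambda(1,\Ad f)/\Om_f^+\Om_f^-$. Tilouine and Urban prove that $\Lambda(1,\Ad f\otimes\chi_E)/\Om_f^+\Om_f^-$ generates the Fitting ideal of $\mathrm{Sel}_\Q(\Ad^0\rho_f\otimes\chi_E)$. By Proposition \ref{p:gl2}, this quotient is $\sim\LL$. We conclude by Theorem \ref{A}.
\end{proof}

\subsection{A numerical illustration}
Nothing above depends on this paragraph. Values such as $\LL$ have been computed in connection with the work of Doi--Hida--Ishii \cite{DHI}; see \cite{Hira}. For $E=\Q(\sqrt5)$ and level $1$, Zagier's method \cite{Za} leads to the formula
\[
\sum_f\frac{L(1,\Ad f\otimes\chi_E)}{L(1,\Ad f)}=-\frac1{25}\sum_{i=0}^{10}w_i\,U_{k-2}\Big(\frac i{10}\Big),
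\]
whose derivation we omit. The sum on the left is over eigenforms of weight $k$, the $U_n$ are the Chebyshev polynomials of the second kind, and
\[
(w_0,\dots,w_{10})=(-2,20,-12,-20,8,4,14,-12,-6,8,-2).
\]
For $5\nmid i$, the entry $w_i$ is $\chi_E(i)$ times the Hurwitz class number of $500-5i^2$. The right side vanishes for $k=4,6,8,10,14$, as it must. For $k=12$ it equals $2^{13}\cdot3^6\cdot7/5^{10}$.

For $f=\Delta$ one has $\eta_f=1$, and the image of $\bar\rho_f$ contains $\mathrm{SL}_2(\mathbb F_p)$ for $p\geq29$, $p\neq691$. With this value of $\LL$, Corollary \ref{B} gives the exact relation for $\pi=\Ad\Delta$ and $E=\Q(\sqrt5)$ at every such $p$.

\end{document}
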